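\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\def\ppt{\frac{\partial}{\partial t}}
\def\RR{{\mathrm R}}
\def\WW{{\mathrm W}}
\def\EE{{\mathrm E}}
\def\Rc{{\mathrm {Rc}}}
\def\Rm{{\mathrm {Rm}}}

\begin{document}

\title[A Short Proof of a Curvature Pinching Estimate]{A Short Proof Of A Curvature Pinching Estimate For The Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of X. Cao's estimate, which bounds the traceless Ricci tensor of a Ricci flow by the scalar curvature and the Weyl tensor. The proof applies the maximum principle once, to the difference $|\Rc|-A(\RR+c)$ with $A$ constant. It bounds the whole Ricci tensor, with explicit constants that do not involve the dimension. We then recover Cao's description of finite-time singularities with bounded scalar curvature.
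\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Let $M$ be a closed manifold of dimension $n\geq 3$. The Ricci flow
\begin{align}\label{rf}
\ppt g_{ij}=-2\RR_{ij}
\end{align}
was introduced by R. Hamilton \cite{H3}, who used it to deform metrics of positive Ricci curvature on $3$-manifolds into metrics of constant curvature. For general initial metrics the flow may become singular, and one wants to know which parts of the curvature are responsible.

We call a solution on $[0,T)$ \emph{maximal} if $T<\infty$ and it has no smooth extension past $T$. Hamilton \cite{H3} proved that $|\Rm|$ is unbounded on every maximal solution, and N. Sesum \cite{sesum} proved the same for $|\Rc|$. For the scalar curvature $\RR$, the corresponding statement was established for Type I solutions by J. Enders, R. M\"uller and P. Topping \cite{emt} and by N. Le and Sesum \cite{ls}; see \cite{lili} for a survey. Two recent preprints announce a proof in dimension four \cite{oai4} and counterexamples in high dimensions \cite{oaih}. We do not use these.

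\begin{definition}
A maximal solution is of \emph{Type I} if $(T-t)|\Rm|$ is bounded on $M\times[0,T)$, and of \emph{Type II} if it is not.
\end{definition}

In every dimension, the traceless Ricci tensor $\EE$ is controlled by $\RR$ and the Weyl tensor $\WW$. This was discovered by D. Knopf \cite{knopf}. In the sharper form due to X. Cao \cite[Theorem 3.1]{cao}, there are constants $c(g(0))$, $C_1(n,g(0))$ and $c_2(n)$ such that $\RR+c>0$ and
\begin{align}\label{caoest}
\frac{|\EE|}{\RR+c}\leq C_1+c_2\max_{M\times[0,t]}\sqrt{\frac{|\WW|}{\RR+c}},
\end{align}
and one may take $c=0$ if $\RR>0$ initially. Both authors obtain their estimates from the evolution equation of the quotient on the left, or of its square.

The purpose of this paper is to prove (\ref{caoest}) without that computation. We keep the Ricci tensor whole and use a difference in place of a quotient. The evolution equation of $\RR$ then supplies a term $-2A|\Rc|^2$ in the evolution of $|\Rc|-A(\RR+c)$. This term is so strong that the crudest bounds suffice for everything else.

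Section 2 recalls two standard inequalities, with their proofs. Section 3 contains the pinching estimate and a comparison with the earlier arguments. In Section 4 we deduce Cao's theorem on dilation limits. No sign condition on the scalar curvature is imposed anywhere.

\section{\textbf{Decomposition and Evolution of the Curvature}}

We write $\Box=\ppt-\triangle$. Components refer to an orthonormal frame, repeated indices are summed, and $\RR_{ik}=\RR_{ijkj}$. The squared norm of a tensor is the sum of the squares of its components. With $\EE=\Rc-\frac{\RR}{n}g$ and $\circ$ the Kulkarni--Nomizu product, we have $|\Rc|^2=|\EE|^2+\frac1n\RR^2$ and the orthogonal decomposition
\begin{align}\label{dec}
\Rm=\frac{\RR}{2n(n-1)}\,g\circ g+\frac{1}{n-2}\,\EE\circ g+\WW,
\end{align}
where $\WW=0$ if $n=3$. Under (\ref{rf}), Hamilton's evolution equations \cite{H3} give
\begin{align}
\Box\RR&=2|\Rc|^2,\label{scalar}\\
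\Box|\Rc|^2&=-2|\nabla\Rc|^2+4\RR_{ijkl}\RR_{ik}\RR_{jl}.\label{ricci}
\end{align}

\begin{lemma}\label{std}
Along the Ricci flow,
\begin{align}
|\Rm|&\leq|\WW|+2|\Rc|,\label{alg}\\
\Box|\Rc|&\leq 2|\Rm||\Rc|\qquad\text{wherever }\Rc\neq0.\label{kato}
\end{align}
\end{lemma}

\begin{proof}
Since $|g\circ g|^2=8n(n-1)$ and $|\EE\circ g|^2=4(n-2)|\EE|^2$, (\ref{dec}) gives
$$|\Rm-\WW|^2=\frac{2}{n-1}\cdot\frac{\RR^2}{n}+\frac{4}{n-2}|\EE|^2\leq4|\Rc|^2,$$
and (\ref{alg}) follows. Where $\Rc\neq0$, the function $|\Rc|$ is smooth and $\big|\nabla|\Rc|\big|\leq|\nabla\Rc|$ (Kato's inequality). So by (\ref{ricci}) and the Cauchy--Schwarz inequality,
$$2|\Rc|\,\Box|\Rc|=\Box|\Rc|^2+2\big|\nabla|\Rc|\big|^2\leq4|\Rm||\Rc|^2.\qedhere$$
\end{proof}

\section{\textbf{The Pinching Estimate}}

\begin{theorem}\label{main}
Let $(M^n,g(t))$, $t\in[0,T)$, $T\leq\infty$, be a Ricci flow on a closed manifold with $n\geq3$. Let $c$ be any constant such that $\RR+c>0$ at $t=0$, and put
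$$C_1=\max\left\{3,\ \max_{M\times\{0\}}\frac{|\Rc|}{\RR+c}\right\}.$$
Then at every time $t\in[0,T)$ we have $\RR+c>0$ and
\begin{align}\label{est}
\frac{|\EE|}{\RR+c}\leq\frac{|\Rc|}{\RR+c}\leq C_1+\max_{M\times[0,t]}\sqrt{\frac{|\WW|}{\RR+c}}.
\end{align}
\end{theorem}

\begin{remark}
Take $c=0$ if $\RR>0$ at $t=0$, and $c=1-\min_M\RR(\cdot,0)$ otherwise. Then $C_1$ depends only on $g(0)$, and (\ref{est}) gives both assertions of \cite[Theorem 3.1]{cao}, with $c_2=1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{scalar}) and the maximum principle, $\min_M\RR$ is nondecreasing, so $\RR+c$ stays positive. Fix $\tau<T$ and define two constants and a function by
$$w=\max_{M\times[0,\tau]}\sqrt{\frac{|\WW|}{\RR+c}},\qquad A=C_1+w,\qquad u=|\Rc|-A(\RR+c).$$
It suffices to show that $u\leq0$ on $M\times[0,\tau]$. This holds at $t=0$. If it fails somewhere, then $u$ attains a positive maximum over $M\times[0,\tau]$ at a point with $t>0$. At that point $|\Rc|>A(\RR+c)>0$, so $u$ is smooth nearby and $\Box u\geq0$. Also, since $w\leq A$,
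$$|\WW|\leq w^2(\RR+c)\leq wA(\RR+c)\leq w|\Rc|$$
there, and (\ref{alg}) gives $|\Rm|\leq(w+2)|\Rc|<A|\Rc|$. Now (\ref{scalar}) and (\ref{kato}) yield
$$\Box u\leq2|\Rc|\,\big(|\Rm|-A|\Rc|\big)<0,$$
a contradiction.
\end{proof}

\begin{remark}
The closest earlier argument is Knopf's \cite{knopf}, which is already much shorter than the one in \cite{cao}. Although his theorem is stated with $\max_M|\WW|/\min_M(\RR+c)$ under the square root, his proof also yields (\ref{caoest}) after a change of barrier. The comparison with $\RR+c$ and the use of Kato's inequality are his.

Knopf first derives the evolution of $|\EE|$, splitting its reaction term by means of (\ref{dec}). He then passes to the quotient $|\EE|/(\RR+c)$, which has a drift term and five reaction terms. Finally he balances those terms against a time-dependent barrier, using one-sided derivatives of the spatial maximum. None of these steps is needed above. The decomposition (\ref{dec}) enters only through the triangle inequality (\ref{alg}), and the barrier is a constant. Once Lemma \ref{std} is known, no further derivative is computed.
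\end{remark}

\begin{remark}
Subtracting a multiple of $\RR$ in order to gain the term $|\Rc|^2$ is a familiar device. For instance, P.-Y. Chan \cite{chan} applies the maximum principle to $|\Rc|+|\Rc|^2-C\RR$ on four-dimensional steady solitons. Inequality (\ref{kato}) is also standard; B. Wang \cite{wang} combines it with Moser iteration to obtain bounds of the form $|\Rc|\leq C\sqrt{\sup|\Rm|\sup|\RR|}$. Our contribution is the observation that these two ingredients give (\ref{caoest}) directly.
\end{remark}

\begin{corollary}\label{cor}
Let $(M,g(t))$ be a maximal solution, and let $c$ be as in Theorem \ref{main}. If $\RR$ is bounded, then $|\WW|/(\RR+c)$ and $|\WW|$ are both unbounded.
\end{corollary}

\begin{proof}
The function $\RR+c$ lies between two positive constants, so the two quantities are bounded or unbounded together. If they were bounded, then $|\Rc|$ would be bounded by (\ref{est}), and $|\Rm|$ by (\ref{alg}). By \cite{H3}, this is impossible for a maximal solution.
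\end{proof}

\section{\textbf{Finite-time Singularities and Dilation Limits}}

Let $(M,g(t))$ be a maximal solution. Given points $(x_i,t_i)$ with $Q_i=|\Rm|(x_i,t_i)\to\infty$, consider the Ricci flows
$$g_i(s)=Q_i\,g\big(t_i+Q_i^{-1}s\big).$$
A \emph{dilation limit} is a complete smooth pointed limit $(M_\infty,g_\infty(s),x_\infty)$ of a subsequence of $(M,g_i(s),x_i)$, defined on a time interval containing $0$. Its curvature has norm $1$ at $(x_\infty,0)$.

Since $|\Rm|$ is unbounded, the base points can be chosen so that
\begin{align}\label{pick}
Q_i=\max_{M\times[0,t_i]}|\Rm|.
\end{align}
We use the following standard consequence of Perelman's no local collapsing theorem \cite[Section 4]{perelman} and Hamilton's compactness theorem \cite{Hcomp}: for base points satisfying (\ref{pick}), a dilation limit exists, is defined for $s\in(-\infty,0]$, and has $|\Rm|\leq1$ there.

The next statement contains \cite[Theorem 4.1]{cao}, which is the case $\RR>0$, $c=0$.

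\begin{theorem}\label{sing}
Let $(M,g(t))$, $t\in[0,T)$, be a maximal solution, and let $\RR+c>0$ at $t=0$. Then one of the following holds.
\begin{enumerate}
\item $\sup_{M\times[0,T)}\RR=\infty$.
\item $\RR$ is bounded, $|\WW|/(\RR+c)$ is unbounded, and the solution is of Type II. Every dilation limit is Ricci-flat, so it has $\WW=\Rm$. In particular $\max|\WW|=1$ for every limit normalized by $\max|\Rm|=1$, such as those given by (\ref{pick}).
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (1) fails. Then $\RR$ is bounded, and $|\WW|/(\RR+c)$ is unbounded by Corollary \ref{cor}. The scalar curvature of $g_i$ is $O(Q_i^{-1})$, so any dilation limit has $\RR\equiv0$. By (\ref{scalar}) it has $\Rc\equiv0$. Hence $\WW=\Rm$ on the limit, and $g_\infty(s)$ does not depend on $s$.

It remains to exclude a bound $|\Rm|\leq C/(T-t)$. Such a bound rescales to
$$|\Rm_{g_i(s)}|\leq\frac{C}{Q_i(T-t_i)-s}\leq\frac{C}{|s|}\qquad(-Q_it_i\leq s<0).$$
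Take a limit given by (\ref{pick}). As it does not depend on $s$,
$$1=|\Rm_{g_\infty}|(x_\infty,0)=|\Rm_{g_\infty}|(x_\infty,s)\leq\frac{C}{|s|}$$
for all $s<0$. This fails for $s<-C$.
\end{proof}

\begin{remark}
The use of (\ref{scalar}) to show that the limit is Ricci-flat appears in the work of L. Ma and L. Cheng \cite{mc} and in the second proof of \cite[Theorem 4.1]{cao}. In \cite{cao} the Type II assertion is deduced from \cite{emt}. The elementary last paragraph of our proof, for which we claim no novelty, avoids that result.
\end{remark}

\begin{thebibliography}{99}

\bibitem{cao} X. Cao, \emph{Curvature pinching estimate and singularities of the Ricci flow}, Comm. Anal. Geom. \textbf{19} (2011), 975--990; arXiv:1010.6064.

\bibitem{chan} P.-Y. Chan, \emph{Curvature estimates for steady Ricci solitons}, Trans. Amer. Math. Soc. \textbf{372} (2019), 8985--9008; arXiv:1908.10456.

\bibitem{emt} J. Enders, R. M\"uller and P. M. Topping, \emph{On Type-I singularities in Ricci flow}, Comm. Anal. Geom. \textbf{19} (2011), 905--922.

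\bibitem{H3} R. S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem{Hcomp} R. S. Hamilton, \emph{A compactness property for solutions of the Ricci flow}, Amer. J. Math. \textbf{117} (1995), 545--572.

\bibitem{knopf} D. Knopf, \emph{Estimating the trace-free Ricci tensor in Ricci flow}, Proc. Amer. Math. Soc. \textbf{137} (2009), 3099--3103; arXiv:0711.1153.

\bibitem{ls} N. Q. Le and N. Sesum, \emph{Remarks on the curvature behavior at the first singular time of the Ricci flow}, Pacific J. Math. \textbf{255} (2012), 155--175.

\bibitem{lili} C. Li and Y. Li, \emph{Long-time existence of some geometric flows with bounded scalar curvature}, arXiv:2606.10354.

\bibitem{mc} L. Ma and L. Cheng, \emph{On the conditions to control curvature tensors of Ricci flow}, Ann. Global Anal. Geom. \textbf{37} (2010), 403--411; arXiv:0812.2703.

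\bibitem{oai4} OpenAI, \emph{Bounded scalar curvature and smooth extension of four-dimensional Ricci flow}, preprint, September 2026, github.com/openai/math.

\bibitem{oaih} OpenAI, \emph{A closed Ricci flow with bounded scalar curvature and finite-time curvature blowup}, preprint, September 2026, github.com/openai/math.

\bibitem{perelman} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{sesum} N. Sesum, \emph{Curvature tensor under the Ricci flow}, Amer. J. Math. \textbf{127} (2005), 1315--1324.

\bibitem{wang} B. Wang, \emph{On the conditions to extend Ricci flow (II)}, Int. Math. Res. Not. IMRN (2012), 3192--3223; arXiv:1107.5107.

\end{thebibliography}

\end{document}
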